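\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cms}{\ {\rm cm}^3\,{\rm s}^{-1}}

\begin{document}

\title{Sharp Bounds on the Gamma-Ray Signal of Leptonic Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majorana dark matter which annihilates into light leptons may be seen through
the radiative process $NN\to\ell^+\ell^-\gamma$. The rate has so far been
related to the relic density one model at a time. We show that in every
renormalizable theory, with any number of scalar and vector mediators and any
flavor structure, the chirality-conserving tree-level rate is controlled by one
two-body quantity, the coefficient $b_2$ of $v^2$ in the $J=2$ partial wave of
$\sigma v(NN\to\ell^+\ell^-)$. The radiative $\sigma v$ lies between
$\frac15(\alpha/\pi)b_2$ and $(42-4\pi^2)(\alpha/\pi)b_2$. Both constants are
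optimal, and corresponding bounds hold at every point of the Dalitz plot. For a
thermal relic without nearly degenerate partners, and mediators at least 20\%
heavier than $N$, this implies a ceiling of about $6\times10^{-28}\cms$, which
no choice of interference or resonances at freeze-out can lift. We give a model
which has the largest possible signal for a given P-wave rate. It is brighter
than the usual model, with one scalar of mass $M$, by a factor $1+M^4/m_N^4$.
For purely scalar mediators we also obtain optimal bounds on the gamma-ray line.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Baltz and Bergstr\"om \cite{BB} showed that the stable right-handed neutrino of
the Krauss-Nasri-Trodden model \cite{KNT}, which they called a leptonic WIMP or
LIMP, can be searched for in gamma-rays. Its S-wave annihilation into two
leptons is helicity suppressed \cite{goldberg}, but emission of a photon lifts
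the suppression \cite{lbe89}. They normalized the radiative rate to the P-wave
rate at freeze-out, found a ratio of order $\alpha/\pi$, and argued that this
should be common to Majorana particles exchanging charged scalars.

Much has been learned since. Internal bremsstrahlung has been computed for
neutralinos \cite{BBE}, for mixed scalars \cite{kumar}, and for a charged vector
mediator, which Barger, Keung and Marfatia \cite{BKM} found to give the same
spectrum as a scalar. The model with one scalar has been compared with data in
detail \cite{GIV,clark}. Its thermal signal falls quickly with the mediator
mass, and Okada and Toma \cite{OT} find that it is at most about
$2\times10^{-28}\cms$ unless further states are nearly degenerate with the dark
matter. In the effective-operator description \cite{desimone}, the two-body and
radiative rates have independent coefficients. These results leave open how
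large the signal can be in a general theory. In particular, one might hope to
cancel the P-wave between several diagrams and so raise the thermal signal
without limit.

We answer this question for all renormalizable theories with a stable neutral
Majorana fermion $N$ of mass $m$. We work to lowest order in the couplings, with
massless leptons and no long-range force between the $N$'s. We consider lepton
pairs of opposite helicity. These are the channels subject to helicity
suppression, and the only ones present if lepton chirality is conserved.

A tree diagram for $NN\to\ell^+\ell^-$ consists of two fermion lines joined by
one boson. The boson is either neutral and in the $s$ channel, or charged and in
the $t$ or $u$ channel. Among neutral bosons only vectors produce opposite
helicities, and they couple to the axial current of $N$. We allow any number of
them. The charged mass eigenstates are scalars $S_a$ and gauge bosons $W_a$,
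whose most general couplings to right-handed leptons are
\begin{equation}
{\cal L}=\sum_{a,\ell}y_{a\ell}\,S_a\,\bar\ell P_LN
+\sum_{a,\ell}g_{a\ell}\,W_{a\mu}\,\bar\ell\gamma^\mu P_RN+{\rm h.c.}
\label{eq:lag}
\end{equation}
Left-handed leptons give the mirror image of the same calculation and do not
interfere with right-handed ones. Stability of $N$ requires masses $M_a\ge m$,
and we define
\begin{equation}
\mu_a=\frac{M_a^2}{m^2}\ge1,\qquad \beta_a=\frac{2}{1+\mu_a}\le1 .
\end{equation}

Write the two-body rate, summed over flavors, as
$\sigma v=(b_1+b_2)v^2+O(v^4)$, where $b_J$ comes from total angular momentum
$J$, and let $b=b_1+b_2$. Our main result is that the radiative rate at rest
obeys
\begin{equation}
\frac15\,\frac{\alpha}{\pi}\,b_2\;\le\;\sigma v_{\ell\ell\gamma}\;\le\;
R(\beta_0)\,\frac{\alpha}{\pi}\,b_2\;\le\;(42-4\pi^2)\,\frac{\alpha}{\pi}\,b ,
\label{eq:main}
\end{equation}
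where $\beta_0$ belongs to the lightest charged mediator and $R$ is given in
Eq.~(\ref{eq:R}). Thus the $J=1$ wave can be cancelled, but the $J=2$ wave
cannot be reduced without losing the photons as well.

The single-mediator amplitudes which we use are known \cite{lbe89,BKM}. We
derive them again because the argument depends on their relative signs. What is
new, to our knowledge, is that the radiative amplitude and the $J=2$ amplitude
are built from the same positive matrices, together with the bounds that follow.

\section{Two-body annihilation and the relic density}\label{sec:twobody}

It is convenient to integrate out the mediators in the field of one outgoing
photon. Let $q$ be the lepton charge and set
\begin{equation}
\nabla_\mu=\partial_\mu+iq\,\epsilon_\mu e^{ik\cdot X},\qquad
{\cal F}_{\mu\nu}=[\nabla_\mu,\nabla_\nu],\qquad \Delta=(\nabla^2+M^2)^{-1}.
\end{equation}
Since electric charge commutes with the mass matrices, all cubic photon
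vertices in unitary gauge are diagonal in the mass eigenstates. The mediators
can therefore be treated one by one. A scalar gives
\begin{equation}
{\cal L}_S=j^\dagger\Delta\,j,\qquad j=\sum_\ell y^*_\ell\,\bar NP_R\ell .
\label{eq:LS}
\end{equation}
A gauge boson has the Yang-Mills magnetic moment, so its kinetic operator is
$K_{\mu\nu}+M^2g_{\mu\nu}-\nabla_\mu\nabla_\nu$ with
$K_{\mu\nu}=\nabla^2g_{\mu\nu}+2{\cal F}_{\mu\nu}$. For a real photon,
$K_{\mu\nu}\nabla^\nu=\nabla_\mu\nabla^2$ and
$\nabla^\mu K_{\mu\nu}=\nabla^2\nabla_\nu$. The inverse of the kinetic operator
is then $(K+M^2)^{-1}_{\mu\nu}+\nabla_\mu\Delta\nabla_\nu/M^2$. To first order
in the photon field, with $J^\mu=\sum_\ell g_\ell^*\bar N\gamma^\mu P_R\ell$,
\begin{equation}
{\cal L}_W=-J^{\dagger\mu}\Delta J_\mu
+2J^{\dagger\mu}\Delta{\cal F}_{\mu\nu}\Delta J^\nu
+\frac{1}{M^2}(\nabla\cdot J)^\dagger\Delta\,(\nabla\cdot J).
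\label{eq:LW}
\end{equation}
The Dirac equations give $\nabla\cdot J=im\sum_\ell g_\ell^*\bar NP_R\ell$, so
the last term acts as a scalar with $y=g\,m/M$.

Now switch off the photon and consider $N(p)N(p')\to\ell^-(p_1)\ell^+(p_2)$. The
amplitude follows by replacing $N\bar N$ with $u_p\bar v_{p'}-u_{p'}\bar v_p$.
Define $V^\mu=\bar v_{p'}\gamma^\mu u_p$,
$A^\mu=\bar v_{p'}\gamma^\mu\gamma_5u_p$ and $L^\mu=\bar u_1\gamma^\mu P_Rv_2$.
The Fierz identities are
\begin{equation}
P_L\,u_p\bar v_{p'}P_R=\tfrac14(\slashed V-\slashed A)P_R,\qquad
P_R\,u_p\bar v_{p'}P_L=\tfrac14(\slashed V+\slashed A)P_L,
\end{equation}
and under $p\leftrightarrow p'$ the current $V$ is even and $A$ is odd. Hence
${\cal M}=L_\mu(V^\mu F-A^\mu G)$, where
\begin{equation}
F=\frac14\sum_aC_a\left(\frac1{M_a^2-t}-\frac1{M_a^2-u}\right),\qquad
G=\frac14\sum_a\rho_aC_a\left(\frac1{M_a^2-t}+\frac1{M_a^2-u}\right)+G_s(s).
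\label{eq:FG}
\end{equation}
All $s$-channel exchange is contained in $G_s$, which is independent of angle.
The $C_a$ are matrices in lepton flavor:
\begin{equation}
\text{scalar:}\quad C_a=y_ay_a^\dagger,\quad\rho_a=1;\qquad\quad
\text{vector:}\quad C_a=\left(2+\frac1{\mu_a}\right)g_ag_a^\dagger,\quad
\rho_a=\frac{1-2\mu_a}{1+2\mu_a}.
\label{eq:C}
\end{equation}
Left-handed leptons are included as a second diagonal block. Sums over final
states then give the norm $\|Y\|^2=\tr Y^\dagger Y$.

In all cases $C_a$ is positive semidefinite and $|\rho_a|\le1$. We set
\begin{equation}
B_a=\frac{C_a}{(1+\mu_a)^2},\qquad B=\sum_aB_a .
\end{equation}
Since $\tr B_aB_{a'}\ge0$ for any two mediators, we have the monotonicity
property
\begin{equation}
\Big\|\sum_a\lambda_aB_a\Big\|\le\Big\|\sum_a\lambda'_aB_a\Big\|
\qquad\text{whenever }0\le\lambda_a\le\lambda'_a .
\label{eq:mono}
\end{equation}

In the center-of-mass frame let each $N$ have energy $E=\Gamma m$ and speed
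$w=v/2$, and let $c=\cos\theta$. The spin singlet does not annihilate. For the
triplet states with spin projection $\pm1$ on the beam, $V$ is transverse with
magnitude $2\sqrt2E$ and $A=\pm wV$. For projection zero, $V$ is longitudinal
with magnitude $2\sqrt2m$ and $A=0$. Up to phases the amplitudes are
\begin{equation}
{\cal M}_{\pm1}=4E^2(1\pm c)(F\mp wG),\qquad
{\cal M}_0=4\sqrt2\,Em\sin\theta\,F,\qquad
\sigma v=\frac{1}{128\pi E^2}\sum_\lambda
\big\langle\|{\cal M}_\lambda\|^2\big\rangle_c ,
\label{eq:hel}
\end{equation}
where $\langle\ \rangle_c$ is the average over $c$. We need the Wigner functions
$d^1_{\pm1,1}=\frac12(1\pm c)$, $d^2_{\pm1,1}=(1\pm c)(c\mp\frac12)$ and
$d^2_{0,1}=\sqrt{3/2}\,c\sin\theta$, whose mean squares are $1/(2J+1)$. Near
threshold $F=wcB/m^2$, and so
\begin{equation}
{\cal M}_{\pm1}=4w\left(B\,d^2_{\pm1,1}\mp B'd^1_{\pm1,1}\right),\qquad
{\cal M}_0=\frac{8w}{\sqrt3}\,B\,d^2_{0,1},
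\end{equation}
with
\begin{equation}
B'=\sum_{\rm scalars}\mu_aB_a
-\sum_{\rm vectors}\mu_a\,\frac{2\mu_a+3}{2\mu_a+1}\,B_a+2m^2G_s(4m^2).
\label{eq:Bprime}
\end{equation}
It follows that
\begin{equation}
b_2=\frac{\|B\|^2}{48\pi m^2},\qquad b_1=\frac{\|B'\|^2}{48\pi m^2}.
\label{eq:b}
\end{equation}
For one scalar the sum is the familiar
$y^4(1+\mu^2)/[48\pi m^2(1+\mu)^4]$ \cite{GIV}. The terms of $B'$ can cancel,
while those of $B$ cannot.

The expansion in $v$ is unreliable at freeze-out if there is a nearby resonance,
so we next bound the cross section at all energies. Write
$M_a^2-t=\bar D_a(1-\eta_ac)$ and $M_a^2-u=\bar D_a(1+\eta_ac)$, where
\begin{equation}
\bar D_a=M_a^2-m^2+2E^2\le(1+\mu_a)E^2,\qquad
\eta_a=\frac{2E^2w}{\bar D_a}\le w .
\end{equation}
Let ${\cal A}_\lambda=\langle{\cal M}_\lambda d^2_{\lambda,1}\rangle_c$. Since
$F$ is odd and $G$ is even in $c$, we have
${\cal A}_{\pm1}=2E^2\langle2c^3F-w(3c^2-1)G\rangle_c$, from which $G_s$ drops
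out. Expanding the propagators in $\eta_ac$ gives
\begin{align}
{\cal A}_{\pm1}&=4w\sum_a\frac{E^4C_a}{\bar D_a^2}\sum_{n\ge0}
\frac{\eta_a^{2n}}{2n+5}\left[1-\rho_aw\eta_a\frac{2n+2}{2n+3}\right],\\
{\cal A}_0&=\frac{8\sqrt3\,w}{\Gamma}\sum_a\frac{E^4C_a}{\bar D_a^2}\sum_{n\ge0}
\frac{\eta_a^{2n}}{(2n+3)(2n+5)} .
\end{align}
Every term is positive, and $E^4C_a/\bar D_a^2\ge B_a$. Keeping only $n=0$ and
using Eq.~(\ref{eq:mono}), we find
$\|{\cal A}_{\pm1}\|\ge\frac45w(1-\frac23w^2)\|B\|$ and
$\|{\cal A}_0\|\ge\frac{8\sqrt3}{15}(w/\Gamma)\|B\|$. Bessel's inequality,
$\langle\|{\cal M}_\lambda\|^2\rangle_c\ge5\|{\cal A}_\lambda\|^2$, then gives
\begin{equation}
\sigma v\;\ge\;\frac{b_2v^2}{\Gamma^2}
\left(1-\frac65w^2+\frac4{15}w^4\right)\;\ge\;b_2v^2\,\Gamma^{-22/5}.
\label{eq:allv}
\end{equation}
In the last step we used $(1-w^2)^{6/5}\le(1-w^2)(1-w^2/5)$. Other annihilation
channels can only add to the left side.

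With $\xi=m/T$, the thermal average is \cite{GG}
\begin{equation}
\langle\sigma v\rangle=\frac{8\xi}{K_2(\xi)^2}\int_1^\infty d\Gamma\;
\sigma\,(\Gamma^2-1)\,\Gamma^2K_1(2\xi\Gamma).
\end{equation}
We insert Eq.~(\ref{eq:allv}) and use the standard bounds
$K_1(z)\ge\sqrt{\pi/2z}\,e^{-z}$ and $K_2(z)\le\sqrt{\pi/2z}\,e^{-z+15/(8z)}$.
With $\tau=\Gamma-1$ we also have $\Gamma^2-1\ge2\tau\sqrt\Gamma$ and
$\Gamma\le e^\tau$. The remaining integral is that of
$(2\tau)^{3/2}e^{-(2\xi+63/20)\tau}$, and
\begin{equation}
\langle\sigma v\rangle\;\ge\;\frac{6b_2}{\xi}\,e^{-15/(4\xi)}
\left(1+\frac{63}{40\xi}\right)^{-5/2}\;\ge\;\frac{6b_2}{\xi}\,e^{-8/\xi}.
\label{eq:thermal}
\end{equation}

For standard freeze-out, the abundance per unit entropy obeys
$dY/d\xi=-\Lambda\xi^{-2}\langle\sigma v\rangle(Y^2-Y_{\rm eq}^2)$, with
$\Lambda=(\pi g_*/45)^{1/2}M_{\rm Pl}\,m$. It decreases monotonically to its
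present value $Y_\infty$, so
$d(1/Y)/d\xi\ge\Lambda\xi^{-2}\langle\sigma v\rangle(1-Y_{\rm eq}^2/Y_\infty^2)$.
Define $\xi_*$ by $Y_{\rm eq}(\xi_*)=Y_\infty$ and integrate from there:
\begin{equation}
\frac1{Y_\infty}\;\ge\;b_2\int_{\xi_*}^\infty d\xi\;\Lambda\,
\frac{6e^{-8/\xi}}{\xi^3}\left(1-\frac{Y_{\rm eq}^2}{Y_\infty^2}\right).
\label{eq:boltz}
\end{equation}
The observed $\Omega h^2=0.12$ corresponds to
$mY_\infty=4.37\times10^{-10}$~GeV. For $m=1$~TeV and constant $g_*=90$ one
finds $\xi_*=27.8$ and $\Lambda Y_\infty=1.34\times10^{10}\ {\rm GeV}^2$, and the
integral is $3.1\times10^{-3}\Lambda$. Therefore
\begin{equation}
b_2\le2.8\times10^{-25}\cms ,
\label{eq:b2max}
\end{equation}
with only a logarithmic dependence on $m$. For comparison, the usual freeze-out
approximation for pure P-wave annihilation, with $\xi_f\approx25$, gives
$b\approx2\times10^{-25}\cms$.

Suppose other dark-sector states are in equilibrium with $N$, and $N$ makes up
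at least a fraction $f_N$ of the total for $\xi>\xi_*$. The effective cross
section \cite{GS} is then at least $f_N^2\langle\sigma v\rangle$.
Equation~(\ref{eq:b2max}) is multiplied by $f_N^{-2}$, apart from a logarithmic
shift of $\xi_*$. This is the dilution effect used in Ref.~\cite{OT}. One
charged scalar gives $f_N^{-2}=1.15$ at $M=1.1\,m$ and $1.01$ at $M=1.2\,m$.

\section{Bounds on the gamma-ray signal}\label{sec:gammas}

In the halo we may take both particles at rest, with $2p=p_1+p_2+k$. We use the
variables $z_i=1-E_i/m\ge0$ and $x=E_\gamma/m=z_1+z_2\le1$. The mediator
denominators are
\begin{equation}
D_i=M^2-(p-p_i)^2=m^2(1+\mu)(1-\beta z_i),\qquad D_1-D_2=k\cdot(p_1-p_2).
\end{equation}
Up to a phase, $N\bar N$ is now replaced by $(\slashed p+m)\gamma_5$ for
antiparallel spins and by zero for parallel spins. Neutral vectors do not
contribute, because $A^\mu$ is proportional to the total momentum and the
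current of massless leptons is conserved in the photon field.

For a scalar mediator, emission from the two leptons and from the scalar gives
$yy^\dagger{\cal T}$, where
\begin{equation}
{\cal T}=q\,\bar u_1\left[
\frac{\slashed\epsilon(\slashed p_1+\slashed k)\slashed p}{2k\cdot p_1\,D_2}
-\frac{\slashed p(\slashed p_2+\slashed k)\slashed\epsilon}{2k\cdot p_2\,D_1}
-\frac{\epsilon\cdot(p_1-p_2)\,\slashed p}{D_1D_2}\right]P_Rv_2 .
\end{equation}
On inserting $2\slashed p=\slashed p_1+\slashed p_2+\slashed k$, the first two
terms reduce to $\frac12\slashed\epsilon\,(1/D_2-1/D_1)$. Thus
\begin{equation}
{\cal T}=\frac{q}{2D_1D_2}\,\bar u_1\left[k\cdot(p_1-p_2)\,\slashed\epsilon
-\epsilon\cdot(p_1-p_2)\,\slashed k\right]P_Rv_2
=\frac{q}{2D_1D_2}\,\bar u_1\{\slashed\epsilon\slashed k,\slashed p\}P_Rv_2 .
\label{eq:T}
\end{equation}

For a vector mediator the spinor chain in Eq.~(\ref{eq:LW}) is
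$-\bar\ell\gamma^\mu\slashed p\gamma^\nu P_R\ell$, in place of
$\bar\ell\slashed pP_R\ell$. The first term of Eq.~(\ref{eq:LW}) therefore gives
$-2{\cal T}$. The second gives $+4{\cal T}$, because
$\gamma^\mu\slashed p\gamma^\nu{\cal F}_{\mu\nu}
=-q\{\slashed\epsilon\slashed k,\slashed p\}$. The third gives ${\cal T}/\mu$.
The total is $(2+1/\mu)\,gg^\dagger{\cal T}$, in agreement with Ref.~\cite{BKM}.

For both spins, then, a mediator contributes $C_a{\cal T}$, with the matrix
$C_a$ of Eq.~(\ref{eq:C}) which fixes the $J=2$ wave. The magnetic term is
essential here, since without it the vector would enter with the opposite sign.

For a photon of definite helicity, $\slashed\epsilon\slashed k$ equals
$\sqrt2\,|k][k|$ or $\sqrt2\,|k\rangle\langle k|$ up to a phase. The two values
of $|D_1D_2{\cal T}|^2$ are consequently $q^2(p_1\cdot p_2)(k\cdot p_i)^2$ with
$i=1,2$, and their sum is $8q^2m^6(1-x)(z_1^2+z_2^2)$. The spin average gives a
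factor $1/2$, and flux and phase space give $dz_1dz_2/(128\pi^3)$. We obtain the
general rate
\begin{equation}
\frac{d^2\sigma v_{\ell\ell\gamma}}{dz_1dz_2}=\frac{\alpha}{8\pi^2m^2}\,
(1-x)(z_1^2+z_2^2)\,
\Big\|\sum_a\frac{B_a}{(1-\beta_az_1)(1-\beta_az_2)}\Big\|^2 .
\label{eq:dalitz}
\end{equation}

The weight of each $B_a$ in this sum lies between $1$ and
$[(1-\beta_0z_1)(1-\beta_0z_2)]^{-1}$. Equations~(\ref{eq:mono}) and
(\ref{eq:b}) therefore give, at every point of the Dalitz plot,
\begin{equation}
\frac\alpha\pi\,b_2\,\Phi_0\;\le\;\frac{d^2\sigma v_{\ell\ell\gamma}}{dz_1dz_2}
\;\le\;\frac\alpha\pi\,b_2\,\Phi_{\beta_0},\qquad
\Phi_\beta=\frac{6(1-x)(z_1^2+z_2^2)}{(1-\beta z_1)^2(1-\beta z_2)^2}.
\label{eq:point}
\end{equation}
The upper bound is an equality when all mediators have the same mass. The lower
bound is approached when they are all heavy.

The integral $R(\beta)=\int\Phi_\beta\,dz_1dz_2$ increases with $\beta$. It can
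be read off from the known single-scalar cross section, Eq.~(4) of
Ref.~\cite{OT}. With $\mu=2/\beta-1$,
\begin{align}
R=\frac34(1+\mu)^4\bigg\{&(1+\mu)\left[\frac{\pi^2}6-\ln^2\frac{1+\mu}{2\mu}
-2\,{\rm Li}_2\!\left(\frac{1+\mu}{2\mu}\right)\right]\nonumber\\
&+\frac{4\mu+3}{1+\mu}+\frac{(4\mu+1)(\mu-1)}{2\mu}\ln\frac{\mu-1}{\mu+1}\bigg\}.
\label{eq:R}
\end{align}
At the end points, $R(0)=4\int_0^1x^3(1-x)\,dx=1/5$ and
$R(1)=42-4\pi^2\approx2.52$. This proves Eq.~(\ref{eq:main}). Once $b_2$ is
known, all renormalizable theories give the same radiative rate to within a
factor of $12.6$.

Combining Eqs.~(\ref{eq:main}) and (\ref{eq:b2max}) gives the ceiling for a
thermal relic,
\begin{equation}
\sigma v_{\ell\ell\gamma}\le6.5\times10^{-28}\,R(\beta_0)\,f_N^{-2}\cms ,
\label{eq:ceiling}
\end{equation}
which is evaluated in Table~\ref{tab:R}. It holds whatever other annihilation
channels or resonances are present at freeze-out.

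\begin{table}[htb]
\caption{Upper bounds as functions of the mass $M_0$ of the lightest charged
mediator. The first two rows are optimal. The last row is
Eq.~(\ref{eq:ceiling}) in units of $10^{-28}f_N^{-2}\cms$.}
\label{tab:R}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$M_0/m$ & 1 & 1.1 & 1.2 & 1.5 & 2 & 3 & $\infty$\\ \hline
$\pi\,\sigma v_{\ell\ell\gamma}/(\alpha b)$, any theory
 & 2.52 & 1.33 & 0.97 & 0.57 & 0.37 & 0.27 & 0.20\\
$\pi\,\sigma v_{\ell\ell\gamma}/(\alpha b)$, scalars only
 & 1.26 & 0.54 & 0.32 & 0.093 & 0.022 & 0.003 & 0\\
$\sigma v_{\ell\ell\gamma}$, thermal relic
 & 16.5 & 8.7 & 6.3 & 3.7 & 2.4 & 1.7 & 1.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

The shape of the spectrum is constrained too. Put $z_1=x\zeta$ and
$z_2=x(1-\zeta)$ in Eq.~(\ref{eq:dalitz}), expand the denominators, and
integrate over $0\le\zeta\le1$. Since $\tr B_aB_{a'}\ge0$,
\begin{equation}
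\frac{d\sigma v_{\ell\ell\gamma}}{dx}=\frac{4\alpha}{\pi}\,b_2\,x^3(1-x)
\Big(1+\sum_{n\ge1}h_nx^n\Big),\qquad h_n\ge0 .
\label{eq:shape}
\end{equation}
The coefficient of $x^3$ is thus fixed exactly by $b_2$. The last factor is
nondecreasing, so the normalized spectrum has at least as much weight above any
given energy as $20x^3(1-x)$ has. In every theory at least $13/16$ of the
photons have $E_\gamma>m/2$, and their mean energy is at least $2m/3$.

We now ask which theories are brightest for a given total P-wave rate. If only
scalars are exchanged, Eqs.~(\ref{eq:mono}) and (\ref{eq:Bprime}) give
$b_1\ge\mu_0^2b_2$, and hence
\begin{equation}
\sigma v_{\ell\ell\gamma}\le\frac{\alpha}{\pi}\,
\frac{R(\beta_0)}{1+\mu_0^2}\,b\qquad\text{(scalars only)}.
\label{eq:scalars}
\end{equation}
A single scalar attains this bound, so no choice of additional scalars or flavor
couplings can improve on the minimal model. A single vector does worse, by
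Eq.~(\ref{eq:Bprime}). To reach the general bound one needs $B'=0$.

A renormalizable example uses an extra $U(1)$ with coupling $g'$, coupled to
leptons along the lines of Ref.~\cite{fox}. Give charge $1$ to one right-handed
lepton $\ell_R$. Add fields $E_L$ and $E_R$ with the standard model quantum
numbers of $\ell_R$ and charges $1$ and $0$, and singlets $N_R$ and $N'_R$ with
charges $\pm\frac12$. The anomalies cancel, since $(\ell_R,E_L)$ and
$(N_R,N_R')$ are vector-like and $E_R$ takes the place of $\ell_R$. The scalar
$S$ has charge $\frac32$. A singlet scalar $\phi$ of charge $1$ breaks the
$U(1)$ to a $Z_2$ which stabilizes $N$, and gives masses to $Z'$, $E$, $N$ and
$N'$. We take $Z'$, $E$, $N'$ and $\phi$ heavier than $2m$ and all mixings
negligible; a small mixing with $E$ supplies the lepton mass.

The only two-body channel open at threshold is then $\ell^+\ell^-$, with
$G_s=-g'^2/[2(M_{Z'}^2-s)]$. By Eq.~(\ref{eq:Bprime}), $B'$ vanishes when
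\begin{equation}
g'^2=\frac{\mu\,y^2}{(1+\mu)^2}\left(\frac{M_{Z'}^2}{m^2}-4\right).
\label{eq:tune}
\end{equation}
With this one relation among the couplings,
$\sigma v_{\ell\ell\gamma}=(\alpha/\pi)R(\beta)\,b$ exactly. At fixed $b$ the
signal exceeds that of the minimal model by $1+\mu^2$, which is $3.1$, $6.1$ and
$17$ for $M/m=1.2$, $1.5$ and $2$. For instance, take $m=300$~GeV, $M=360$~GeV,
$M_{Z'}=750$~GeV and $b=2\times10^{-25}\cms$. Then $y=1.69$, $g'=1.25$ and
$\sigma v_{\ell\ell\gamma}=4.5\times10^{-28}\cms$, compared with
$1.5\times10^{-28}\cms$ without the $Z'$. The example establishes optimality,
and we have not studied its laboratory constraints.

The line $NN\to\gamma\gamma$ arises at one loop, where any charged particle may
contribute. We therefore restrict this part of the discussion to the class
considered in Ref.~\cite{BB}, with chirality-conserving scalar exchange only.
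For one scalar and one massless lepton the rate is
$\alpha^2y^4I(\mu)^2/(256\pi^3m^2)$ \cite{BU,GLT,OT}, where
\begin{equation}
I(\mu)={\rm Li}_2(1/\mu)-{\rm Li}_2(-1/\mu)
=2\sum_{k\ {\rm odd}}\frac{\mu^{-k}}{k^2},\qquad
\frac2\mu\le I(\mu)\le\frac{\pi^2}{2(1+\mu)} .
\label{eq:I}
\end{equation}
The upper estimate follows from $(1+\mu)\mu^{-k}\le2$. The photon vertices are
diagonal, and by parity the two chiralities contribute with the same sign. In
general, therefore,
\begin{equation}
\sigma v_{\gamma\gamma}=\frac{\alpha^2}{256\pi^3m^2}
\Big(\sum_aI(\mu_a)\,\tr C_a\Big)^2 .
\end{equation}
Here $48\pi m^2b=\|\sum_aB_a\|^2+\|\sum_a\mu_aB_a\|^2$. Let $n\le6$ be the rank
of $B$. For a positive matrix $Y$ of rank at most $n$ one has
$(\tr Y)^2/n\le\|Y\|^2\le(\tr Y)^2$. Together with the triangle inequality and
$A_1^2+A_2^2\ge(A_1+A_2)^2/2$, this gives
\begin{equation}
\frac1{2n}\Big(\sum_a\frac{\tr C_a}{1+\mu_a}\Big)^2\le48\pi m^2b\le
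\Big(\sum_a\frac{\sqrt{1+\mu_a^2}}{(1+\mu_a)^2}\,\tr C_a\Big)^2\le
\Big(\sum_a\frac{\tr C_a}{\mu_a}\Big)^2 .
\end{equation}
Comparing with Eq.~(\ref{eq:I}), we find
\begin{equation}
\frac{3\alpha^2}{4\pi^2}\,b\;\le\;\sigma v_{\gamma\gamma}\;\le\;
\frac{3\pi^2\alpha^2}{32}\,n\,b .
\label{eq:line}
\end{equation}
The lower bound is approached by one heavy scalar. The upper bound is attained
by $n$ scalars of mass $m$ coupled equally to $n$ different chiral leptons. For
$b=2\times10^{-25}\cms$ the line cannot be weaker than $8\times10^{-31}\cms$,
however heavy the scalars are. Lower limits on lines from unitarity were derived
in Ref.~\cite{ACK}. Those rest on the S-wave annihilation rate into charged
particle pairs, which vanishes here.

The current H.E.S.S. limits on a two-photon line, for an Einasto halo, are
$9.8\times10^{-29}\cms$ at $440$~GeV and $2.3\times10^{-28}\cms$ at 1~TeV
\cite{HESS}. Counting two photons per annihilation, these yields are comparable
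to the ceiling in Table~\ref{tab:R}. The radiative feature is wider than a line,
so the limits do not apply to it directly. The comparison does suggest that a
dedicated search would begin to test the brightest thermal LIMPs.

\section{Bounds on cosmic-ray positrons}\label{sec:positrons}

Because Eq.~(\ref{eq:point}) holds pointwise, it also brackets the lepton
spectrum. Integrating over $z_2$, with $z=z_1=1-x_\ell$, $x_\ell=E_\ell/m$ and
$\beta_0\le1$, we obtain
\begin{equation}
3x_\ell^2z^2+\frac{x_\ell^4}2\;\le\;
\frac{\pi}{\alpha b_2}\frac{d\sigma v_{\ell\ell\gamma}}{dx_\ell}\;\le\;
\frac6{x_\ell^2}\left[(1+z)^2\ln\frac1z-x_\ell(3+z^2)+\frac{x_\ell^2}2\right].
\label{eq:leptons}
\end{equation}
The antilepton spectrum is the same.

If flavor is conserved, the $B_a$ are diagonal, and Eq.~(\ref{eq:leptons}) holds
for each flavor and chirality with its own share of $b_2$. Muon and tau decays
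and diffusion in the Galaxy act linearly on the injected spectrum, with
nonnegative kernels. For any fixed halo and propagation model, the positron flux
from this process thus lies between the fluxes computed from the two sides of
Eq.~(\ref{eq:leptons}). In particular, the large boost factors which
Ref.~\cite{BB} needed for an observable positron signal cannot be replaced by a
more elaborate set of mediators.

\section{Discussion and Conclusions}\label{sec:conclusions}

The estimate that a LIMP radiates at $\alpha/\pi$ times its P-wave rate becomes a
two-sided inequality, valid in all renormalizable theories, once the P-wave is
replaced by its $J=2$ part. The origin of the result is that gauge invariance
ties photon emission to the two-body amplitude, as in the radiation
representation of Brown, Kowalski and Brodsky \cite{BKB}. The relevant two-body
coefficient is positive, like the dimension-eight coefficients of
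Ref.~\cite{adams}. At first order the same derivation applies to light quarks
and a gluon, with $\alpha$ replaced by $4\alpha_s/3$.

The bounds in terms of $b_2$ and $b$ are optimal. The numerical ceiling in
Eq.~(\ref{eq:ceiling}) is not, since Eq.~(\ref{eq:b2max}) lies about 40\% above
the usual freeze-out estimate. There is no general lower bound in terms of the
relic density alone, because pure $s$-channel exchange has $b_2=0$. Loop
corrections, Sommerfeld enhancement, velocity-dependent annihilation in the halo,
and chirality-violating channels \cite{kumar} are outside our treatment.

Within this scope, a feature brighter than Eq.~(\ref{eq:ceiling}) with $f_N=1$
could not be explained by changing the mediators. It would point to a denser halo
than assumed, nearly degenerate dark-sector states, a nonstandard thermal
history, or a different kind of particle, such as a real scalar
\cite{toma,GLT}.

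\end{document}
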